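\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ed}{\,\mathrm{d}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

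\begin{document}

\title[Singular solutions of the $H(\mathrm{div})$ geodesic problem]{Singular solutions and regularity of the pressure in the generalized $H(\mathrm{div})$ geodesic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallou\"et, Natale and Vialard relaxed the $H(\mathrm{div})$ geodesic problem on the diffeomorphism group of $M$ to a minimization problem over measures on paths in the cone over $M$. A minimizer is singular if it creates mass at the apex of the cone and later destroys it. They asked when this happens, and whether the pressure is more regular than a distribution. We prove, on closed manifolds and boxes of any dimension, that the pressure is an integrable function of class $L^2_{loc}((0,1);W^{1,1}(M))$. In dimension at most three, we deduce that singular solutions can occur only when the boundary data lie in a half-space of the product of two cones. Otherwise the Jacobian has higher integrability. This criterion gives the exact thresholds on round spheres and, for volume-preserving data, on flat tori. Finally, in every dimension we construct a smooth diffeomorphism, isotopic to the identity, for which every minimizer is singular. For this map the problem with Brenier's usual coupling constraint has no solution.
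\end{abstract}

\maketitle

\section{Introduction}

The $H(\mathrm{div})$ metric on the diffeomorphism group of a compact $d$-dimensional manifold $M$, with normalized volume $\rho_0$, is the right-invariant metric defined by $\int_M |u|^2+\frac14|\dv u|^2\ed\rho_0$. It induces a non-degenerate distance \cite{MM}, and for $d=1$ its geodesic equation is the Camassa-Holm equation \cite{CH}. If a particle at $x$ with Jacobian $r^2$ is represented by the point $z=[x,r]$ of the cone $\cone$ over $M$, it becomes an $L^2$ metric \cite{GV}. Gallou\"et, Natale and Vialard \cite{GNV} used this to relax the geodesic problem as follows.

\begin{problem}[Generalized $H(\mathrm{div})$ geodesic problem]\label{prob}
Given a coupling $\gamma$ on $\cone^2$, find a measure $\mu$ on paths $t\in[0,1]\mapsto z_t=[x_t,r_t]\in\cone$ which minimizes
\begin{equation}
\cA(\mu)=\int\!\!\int_0^1|\dot z_t|^2\ed t\ed\mu ,\qquad |\dot z_t|^2=\dot r_t^2+r_t^2|\dot x_t|^2,
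\end{equation}
subject to $(x_t)_\#(r_t^2\mu)=\rho_0$ for all $t$, and to
\begin{equation}\label{eq:coupling}
\int f(z_0,z_1)\ed\mu=\int f\ed\gamma\quad\text{for all continuous $2$-homogeneous }f:\cone^2\to\R .
\end{equation}
\end{problem}

A diffeomorphism $h$ is represented by the coupling $\gamma_h$, the image of $\rho_0$ under the map $a\mapsto([a,1],[h(a),\sqrt{|\Jac h(a)|}])$.

The constraint \eqref{eq:coupling} is weaker than the \emph{strong coupling constraint} $(z_0,z_1)_\#\mu=\gamma$ used by Brenier for incompressible fluids \cite{Br89}. It does not see the paths that start and end at the apex, which we call \emph{loops}. A minimizer is \emph{singular} if it charges non-constant loops. Part of $M$ is then occupied, at intermediate times, by matter which is present in neither the initial nor the final configuration.

In \cite{GNV} it is shown that minimizers exist, that they share a pressure defined as a distribution, and that some rotations of the circle and the torus have a singular minimizer. Whether some minimizer always satisfies the strong coupling constraint was left undecided. Two of the three theoretical questions in \cite[section 9]{GNV} ask how the occurrence of singular solutions depends on the boundary conditions and on $M$, and whether the regularity theory for the pressure of incompressible flows extends to problem \ref{prob}. We know of no later results on these questions.

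\subsection{Contributions}
Let $M$ be a closed connected Riemannian manifold or a box in $\R^d$. We show that:
\begin{itemize}
\item in any dimension and for any coupling, the pressure belongs to $L^1((0,1)\times M)$ and to $L^2_{loc}((0,1);W^{1,1}(M))$, with bounds depending only on $M$ (theorem \ref{th:pressure});
\item if $d\le3$, a singular minimizer can exist only if there are $p,q\in\cone$, not both equal to the apex, such that
\begin{equation}\label{eq:half}
\langle p,z_0\rangle+\langle q,z_1\rangle\le0\quad\text{for $\gamma$-almost every }(z_0,z_1),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the scalar product of the cone. When no such $p,q$ exist, the Jacobian satisfies a higher integrability estimate (theorem \ref{th:half});
\item this criterion gives exact thresholds for $d\le 3$. Singular solutions occur on a round sphere if and only if its radius is at least $1$. They occur for volume-preserving maps of a flat torus if and only if its diameter is at least $\pi$ (corollary \ref{cor:sharp}). They never occur on the unit cube, and, contrary to a suggestion in \cite{GNV}, large displacements alone do not produce them (corollary \ref{cor:regular});
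\item on long boxes and tori of any dimension there is a smooth diffeomorphism, isotopic to the identity, for which \emph{every} minimizer is singular (theorem \ref{th:forced}). With the strong coupling constraint, the infimum is then not attained (corollary \ref{cor:strong}). The rotations considered in \cite{GNV} do not have this property (proposition \ref{prop:antipodal}).
\end{itemize}
Condition \eqref{eq:half} is necessary but not sufficient, and we do not prove its necessity for $d\ge4$; see section \ref{sec:outlook}.

\subsection{The pressure of generalized incompressible flows}
For incompressible flows, Brenier proved that the pressure is unique \cite{Br93} and that its gradient is a locally finite measure \cite{Br99}. Ambrosio and Figalli improved this to $L^2_{loc}$ in time with values in $BV$ \cite{AF08}, and derived optimality conditions for individual paths \cite{AF09}. Their method compares a minimizer with its translates in space and time by means of an approximate dual solution; see also \cite{CMS} for mean field games. Section \ref{sec:regularity} follows this strategy, with automorphisms of the cone in place of translations. We keep the kinetic energy density as a weight, which gives $W^{1,1}$ instead of $BV$. We also track the constants near $t=0$ and $t=1$, where the behavior of loops is decided.

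\subsection{Creation of mass}
The cone construction comes from unbalanced optimal transport \cite{CPSV,LMS}, where mass is transported only over distances up to $\pi/2$. The same mechanism explains \eqref{eq:half}. Suppose that a loop leaves the apex with velocity $p$ and returns with velocity $-q$. Attaching it to endpoints $(\lambda z_0,\lambda z_1)$ changes its action by $-2\lambda(\langle p,z_0\rangle+\langle q,z_1\rangle)$ to first order in $\lambda$. If this is negative, the loop should be absorbed by ordinary particles. If it is always positive, paths close to the loop should detach from their endpoints.

The difficulty is that these modifications violate the marginal constraint, and the pressure that prices the violation is not known to be bounded. We control it by spreading the modified paths at random, a device used for Hamilton-Jacobi equations with integrable source in \cite{Ca}.

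\subsection{Structure of the paper}
Section \ref{sec:notation} fixes the notation. In section \ref{sec:multiplier} we describe the pressure as a Lagrange multiplier, and in section \ref{sec:regularity} we prove its regularity.

In section \ref{sec:half} we prove the half-space criterion and draw its geometric consequences.

In section \ref{sec:forced} we construct the diffeomorphism with only singular geodesics. One technical lemma is proved in the appendix.

\section{Notation and preliminaries}\label{sec:notation}

In this section we collect the facts on the cone and on generalized flows that we need. Until the end of section \ref{sec:half}, $C$ denotes constants depending only on $M$ and on fixed auxiliary choices.

\subsection{The cone}
The cone is $\cone=(M\times[0,\infty))/(M\times\{0\})$, and $o$ is its apex. We set $d_\pi=\min(\dist,\pi)$ on $M$. For $p=[x,r]$, $q=[y,s]$ and $\lambda\ge0$ we write $|p|=r$, $\lambda p=[x,\lambda r]$, and
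\begin{equation}
\langle p,q\rangle=rs\cos d_\pi(x,y),\qquad d_\cone(p,q)^2=|p|^2+|q|^2-2\langle p,q\rangle .
\end{equation}
For fixed $y$, the map $[x,r]\mapsto r(\cos d_\pi(x,y),\sin d_\pi(x,y))\in\R^2$ is $1$-Lipschitz and preserves the norm. Hence $\langle\cdot,q\rangle$ is $|q|$-Lipschitz. Comparing the image of a path with a planar harmonic oscillator, we also find, for $0<t-s<1$,
\begin{equation}\label{eq:osc}
\int_s^t|\dot z|^2-\pi^2r^2\ \ge\ \frac{\pi}{\sin\pi(t-s)}\Big((r_s^2+r_t^2)\cos\pi(t-s)-2\langle z_s,z_t\rangle\Big).
\end{equation}

\subsection{Flows and couplings}
The \emph{homogeneous marginal} of a measure $\alpha$ on $\cone$ is $x_\#(r^2\alpha)$. We identify it with its density with respect to $\rho_0$ when there is one. A \emph{coupling} is a finite measure on $\cone^2$ whose two homogeneous marginals equal $\rho_0$.

Let $\cA(z)=\int_0^1|\dot z|^2\ed t$. A \emph{flow} is a finite measure $\nu$ on $C^0([0,1];\cone)$ with $\int r_0^2+\cA(z)\ed\nu<\infty$, and its \emph{density} is $\rho^\nu_t=(x_t)_\#(r_t^2\nu)$. We denote by $\cF(\gamma)$ the set of flows satisfying \eqref{eq:coupling}. This identity extends to Borel $2$-homogeneous functions bounded by a multiple of $r_0^2+r_1^2$. A flow in $\cF(\gamma)$ is \emph{admissible} if $\rho^\nu\equiv1$.

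Multiplying a path by $\lambda$ and its weight by $\lambda^{-2}$ changes none of these quantities. By this \emph{rescaling}, finite measures and probability measures lead to the same problem \cite[lemma 4.5]{GNV}. We will often replace each path by a random path depending measurably on it, and write $\EE$ for the corresponding average.

There is always an admissible flow of action $\pi^2$ \cite[lemma 7.1]{GNV}. It consists of the paths
\begin{equation}\label{eq:GNVflow}
z_t=\begin{cases}\cos(\pi t)\,y_0,&t\le1/2,\\ |\cos(\pi t)|\,y_1,&t\ge1/2,\end{cases}\quad (y_0,y_1)\sim\gamma,\qquad\text{and}\qquad z_t=[a,\sin\pi t],\quad a\sim\rho_0 .
\end{equation}
Therefore the minimum in problem \ref{prob} is attained \cite[proposition 4.4]{GNV}; the proof given there uses only the compactness of $M$. Throughout, $\mu$ is a minimizer and $E=\cA(\mu)\le\pi^2$. Stationarity under reparametrizations of time gives
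\begin{equation}\label{eq:energy}
\int|\dot z_t|^2\ed\mu=E\quad\text{for almost every }t .
\end{equation}
Since $\dot z_t=0$ almost everywhere on $\{r_t=0\}$, the measure $(x_t)_\#(|\dot z_t|^2\mu)$ has a density $e(t,\cdot)$ with respect to $\rho_0$ for almost every $t$.

\subsection{Automorphisms of the cone}
If $\varphi$ is the time-one map of a smooth vector field $\xi$, we set $\Theta^\xi[x,r]=[\varphi(x),\sqrt{\Jac\varphi(x)}\,r]$. This map transforms a density $\rho$ into $\rho\circ\varphi^{-1}$. Fix fields $\xi_1,\dots,\xi_k$ spanning every tangent space, and let $\Theta_s=\Theta^{\sum s_j\xi_j}$ for $s\in\R^k$, with base map $\varphi_s$. If $|s_t|\le1$, then
\begin{equation}\label{eq:speed}
\Big|\frac{\mathrm d}{\mathrm d t}\Theta_{s_t}z_t\Big|\le(1+C|s_t|)|\dot z_t|+C|\dot s_t|r_t .
\end{equation}
For some $\eta_0\le1/4$, all the maps $s\mapsto\varphi_s(x)$ are submersions on $\{|s|\le2\eta_0\}$. Decreasing $\eta_0$ if necessary, we obtain the following. If $V$ is uniform in the unit ball of $\R^k$ and $\eta\le\eta_0$, then $\Theta_{\eta V}$ transforms a homogeneous marginal of mass $m$ into one whose averaged density is at most $Cm\eta^{-d}$.

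\subsection{Boxes}\label{sec:box}
A box is the quotient of a flat torus by a group of order $2^d$ generated by reflections. Flows and couplings on the box lift to the torus by averaging their reflected copies. Conversely, folding sends flows on the torus to flows on the box without increasing the action. Hence minimizers lift to minimizers. The pressure on the torus is unique, so it is invariant under the reflections, and the results of sections \ref{sec:multiplier} and \ref{sec:regularity} pass to the box. In their proofs we may therefore assume that $M$ is closed.

\section{The pressure as a Lagrange multiplier}\label{sec:multiplier}

In this section we recall the definition of the pressure and derive an elliptic equation for it. Let $\mathcal D=C^\infty_c((0,1)\times M)$. For a smooth $\rho>0$, let $\Phi^\rho$ replace a path by $[x_t,\sqrt{\rho(t,x_t)}\,r_t]$. The pressure of \cite[section 5]{GNV} is the distribution
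\begin{equation}
\langle P,f\rangle=\frac{\mathrm d}{\mathrm d\epsilon}\Big|_{\epsilon=0}\cA(\Phi^{1+\epsilon f}_\#\mu)=\int\!\!\int_0^1 f(t,x_t)|\dot z_t|^2+r_t\dot r_t\frac{\mathrm d}{\mathrm dt}f(t,x_t)\ed t\ed\mu ,\qquad f\in\mathcal D.
\end{equation}
If $\nu\in\cF(\gamma)$ and $f=\rho^\nu-1\in\mathcal D$, the flow $\epsilon\nu+(1-\epsilon)\Phi_\#^{1-\epsilon f/(1-\epsilon)}\mu$ is admissible for small $\epsilon>0$. Differentiating its action at $\epsilon=0$ gives
\begin{equation}\label{eq:lagrange}
\langle P,\rho^\nu-1\rangle\le\cA(\nu)-E .
\end{equation}
Taking $\nu=\Phi_\#^{1\pm\epsilon f}\mu'$, where $\mu'$ is another minimizer, shows that $P$ depends only on $\gamma$.

\begin{lemma}\label{lem:elliptic}
The pressure has a time slice $P_t$ for almost every $t$, and for $\psi\in C^\infty(M)$,
\begin{equation}\label{eq:elliptic}
\langle P_t,\psi-\tfrac14\Delta\psi\rangle=\int\psi|\dot z_t|^2+r_t\dot r_t\,\nabla\psi\cdot\dot x_t+\tfrac12r_t^2\,\nabla^2\psi(\dot x_t,\dot x_t)\ed\mu .
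\end{equation}
In particular, $\langle P_t,1\rangle=E$ and $|\langle P_t,f\rangle|\le C\|f\|_{C^1}$. If $M$ is a circle of length $L\ge1$, then $P$ is a function and, for an absolute constant $C_0$,
\begin{equation}\label{eq:1d}
P\le C_0L,\qquad\int_M|P_t|\ed\rho_0\le C_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(0,1)$, and move $z_t$ for a time $\epsilon\chi(t)$ along the field $(\frac12\nabla\psi,r\psi)$ on the cone. The density becomes $1+2\epsilon\chi(\psi-\frac14\Delta\psi)+O(\epsilon^2)$ in $\mathcal D$. The first variation of $|\dot z|^2$ is $2\chi$ times the integrand in \eqref{eq:elliptic}, plus $\dot\chi\frac{\mathrm d}{\mathrm dt}(r_t^2\psi(x_t))$. The last term integrates to zero because $\rho^\mu\equiv1$. Using \eqref{eq:lagrange} with both signs of $\epsilon$, we get \eqref{eq:elliptic}. The next two claims follow from \eqref{eq:energy} and the elliptic estimate $\|\psi\|_{C^2}\le C\|\psi-\frac14\Delta\psi\|_{C^1}$.

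On the circle, the solution of $\psi-\frac14\psi''=f$ is $G*f$, where $G(x)=\cosh(2x-L)/\sinh L$ on $[0,L]$. We have $0<G\le\coth1$, $|G'|\le2G$ and $\int G\ed x=1$. Equation \eqref{eq:elliptic} becomes
\[
\langle P_t,f\rangle=\int\psi\,(|\dot z_t|^2+2r_t^2\dot x_t^2)+\psi'r_t\dot r_t\dot x_t-2fr_t^2\dot x_t^2\ed\mu .
\]
Thus $P_t$ is a function and $|\langle P_t,f\rangle|\le6E\|f\|_\infty$. If $f\ge0$, the last term is non-positive, so $\langle P_t,f\rangle\le4E\|\psi\|_\infty\le C_0L\int f\ed\rho_0$.
\end{proof}

The next lemma lets us use \eqref{eq:lagrange} for flows with rough densities.

\begin{lemma}\label{lem:mollify}
For small $\epsilon>0$ there is a linear operator $K_\epsilon$ with smooth kernel, from measures on $[0,1]\times M$ to $\mathcal D$, such that
\begin{equation}\label{eq:mollify}
\langle P,K_\epsilon(\rho^\nu-1)\rangle\le(1+C\epsilon)\cA(\nu)-E+C\epsilon\qquad\text{for all }\nu\in\cF(\gamma).
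\end{equation}
As $\epsilon\to0$, we have $K_\epsilon f\to f$ in $\mathcal D$ if $f\in\mathcal D$, and boundedly in $L^1$ if $f\in L^\infty$.
\end{lemma}

\begin{proof}
Let $(\eta,s)\in\R\times\R^k$ be random, with a smooth law supported in $\{|\eta|,|s|\le\epsilon\}$. Set $\theta(t)=(t-2\epsilon)/(1-4\epsilon)$ and $K_\epsilon f(t,x)=\EE f(\theta(t)+\eta,\varphi_s^{-1}(x))$, with $f$ extended by zero in time. The kernel is smooth by the submersion property, and the convergence statements are standard.

Extend each path by constants outside $[0,1]$, and replace it by $\Theta_{\chi(t)s}z_{\theta(t)+\eta}$, where $\chi(t)=\min(t/\epsilon,1,(1-t)/\epsilon)$. The endpoints are unchanged and the new density is $1+K_\epsilon(\rho^\nu-1)$. The path $z_{\theta(t)+\eta}$ is constant on each interval where $\chi<1$. So by \eqref{eq:speed} the new action is at most $(1+C\epsilon)\cA(\nu)+C\epsilon$, and \eqref{eq:lagrange} applies.
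\end{proof}

\section{Regularity of the pressure}\label{sec:regularity}

In this section we show that the pressure is a Sobolev function, and deduce the comparison principle used in the rest of the paper.

\begin{theorem}[Regularity of the pressure]\label{th:pressure}
For every coupling, $P$ and $\nabla P$ are locally integrable functions on $(0,1)\times M$, and for $0<\tau\le1/4$,
\begin{equation}\label{eq:weighted}
\int_\tau^{1-\tau}\!\!\int_M\frac{P^2+|\nabla P|^2}{1+e}\ed\rho_0\ed t\le\frac C\tau .
\end{equation}
Consequently,
\begin{equation}\label{eq:sobolev}
\int_\tau^{1-\tau}\|P_t\|_{W^{1,1}(M)}^2\ed t\le\frac C\tau,\qquad\|P\|_{L^1((0,1)\times M)}\le C .
\end{equation}
\end{theorem}

We need approximate solutions of the dual problem. They are provided by the following lemma, whose proof is given in the appendix.

\begin{lemma}\label{lem:dual}
For small $\epsilon>0$ there are $Q_\epsilon\in C^\infty([0,1]\times M)$, with $Q_\epsilon\to P$ in distributions, and Borel maps $\phi$, $\partial_t\phi$, $\nabla\phi$ of $(y;t,p)\in\cone\times(0,1)\times(\cone\setminus\{o\})$ with the following properties.
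\begin{enumerate}
\item For each $y$, the function $\phi$ is locally Lipschitz in $(t,p)$. The chain rule with $(\partial_t\phi,\nabla\phi)$ holds almost everywhere along every absolutely continuous curve.
\item $H\coloneqq-\partial_t\phi-\frac14|\nabla\phi|^2-\Psi\ge0$, where $\Psi(t,[x,r])=Q_\epsilon(t,x)r^2$.
\item For every admissible $\nu$, with $\nabla\phi$ and $H$ evaluated at $(z_0;t,z_t)$,
\[
\int\!\!\int_{\{r_t>0\}}\big|\dot z_t-\tfrac12\nabla\phi\big|^2+H\ed t\ed\nu\le\cA(\nu)-E+C\epsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of theorem \ref{th:pressure}]
Fix a smooth vector field $\xi$. Let $T_s=\Theta^{s\xi}$, and let $\Xi=(\xi,\frac r2\dv\xi)$ be the generator of this group. Let $I=(\tau,1-\tau)$ and $\chi(t)=\min(2t/\tau,1,2(1-t)/\tau)$. For $|s|,|\eta|\le\delta\le\tau/4$, replace each path of $\mu$ by the path which is at $T_{s\chi(t)}z_t$ at time $t+\eta\chi(t)$. The resulting flow is admissible, and its action is
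\[
a(s,\eta)=\int\!\!\int_0^1\Big|\frac{\mathrm d}{\mathrm dt}T_{s\chi(t)}z_t\Big|^2\frac{\mathrm dt}{1+\eta\dot\chi(t)}\ed\mu .
\]
By \eqref{eq:energy}, the second derivatives of $a$ are bounded by $C\int(1+\dot\chi^2)\le C/\tau$. Since $a$ is minimal at the origin, $a(s,\eta)\le E+C\delta^2/\tau$.

We use a superscript $s,\eta$ for evaluation at $(z_0;t+\eta,T_sz_t)$, and set $R^{s,\eta}=\frac12\nabla\phi^{s,\eta}-DT_s\dot z_t$. Lemma \ref{lem:dual} gives
\begin{equation}\label{eq:R}
\int\!\!\int_{I\cap\{r_t>0\}}|R^{s,\eta}|^2+H^{s,\eta}\ed t\ed\mu\le\sigma^2\coloneqq C\Big(\frac{\delta^2}\tau+\epsilon\Big).
\end{equation}
Insert the identity $\Psi^{s,\eta}=-\partial_t\phi^{s,\eta}-|DT_s\dot z_t+R^{s,\eta}|^2-H^{s,\eta}$ into
\[
J=\frac1\delta\int_0^\delta\big(\Psi^{\delta,\eta}-\Psi^{0,\eta}\big)\ed\eta .
\]
The time derivatives produce a mixed difference, which we rewrite as an integral in $s$:
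\[
\frac{\phi^{\delta,\delta}-\phi^{\delta,0}-\phi^{0,\delta}+\phi^{0,0}}\delta=\frac2\delta\int_0^\delta(R^{s,\delta}-R^{s,0})\cdot\Xi(T_sz_t)\ed s ,\qquad|\Xi(T_sz_t)|\le Cr_t .
\]
The difference of the two squares is bounded in absolute value by
\[
C\delta|\dot z_t|^2+C|\dot z_t|\big(|R^{\delta,\eta}|+|R^{0,\eta}|\big)+|R^{\delta,\eta}|^2+|R^{0,\eta}|^2 .
\]
For $f\in C_c^\infty(I\times M)$ let $\|f\|_e^2=\iint f^2(1+e)\ed\rho_0\ed t$. By \eqref{eq:R} and the Cauchy-Schwarz inequality,
\[
\Big|\int\!\!\int_If(t,x_t)\,J\ed t\ed\mu\Big|\le C(\sigma+\delta)\|f\|_e+C\sigma^2\|f\|_\infty .
\]
Since $\rho^\mu\equiv1$, the integral on the left equals $\delta\langle Q_\epsilon,f_\delta\rangle$, where $f_\delta\in\mathcal D$ does not depend on $\epsilon$ and tends to $-\xi\cdot\nabla f$ in $\mathcal D$ as $\delta\to0$. We divide by $\delta$, let $\epsilon\to0$, and then let $\delta\to0$. This gives
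\[
|\langle\dv(P\xi),f\rangle|\le C\tau^{-1/2}\|f\|_e .
\]
By the Riesz representation theorem, $\dv(P\xi)$ is an integrable function on $I\times M$ with $\iint|\dv(P\xi)|^2/(1+e)\le C/\tau$.

Now let $u_j$ be the coordinates of an embedding of $M$ in a Euclidean space, and take $\xi=\nabla u_j$ and $\xi=u_j\nabla u_j$. The identities
\[
P|\nabla u_j|^2=\dv(Pu_j\nabla u_j)-u_j\dv(P\nabla u_j),\qquad\nabla P\cdot\nabla u_j=\dv(P\nabla u_j)-P\Delta u_j
\]
give \eqref{eq:weighted}. The first bound in \eqref{eq:sobolev} follows because $\int(1+e_t)\ed\rho_0\le1+\pi^2$.

Finally, let $|f|\le1$ and mollify $f$ at a scale $\lambda\le1$. Lemma \ref{lem:elliptic} gives $|\langle P_t,f\rangle|\le C\lambda\|P_t\|_{W^{1,1}}+C/\lambda$. Hence $\|P_t\|_{L^1}\le C(1+\|P_t\|_{W^{1,1}}^{1/2})$. The integral of this over $[\tau,2\tau]$ or $[1-2\tau,1-\tau]$ is at most $C\tau^{1/2}$, which is summable over dyadic $\tau$.
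\end{proof}

We fix a Borel representative of $P$ and define
\begin{equation}
\cB_{[s,t]}(z)=\int_s^t|\dot z_u|^2-P(u,x_u)r_u^2\ed u,\qquad\cB=\cB_{[0,1]} .
\end{equation}
These functionals are integrable with respect to any flow with bounded density.

\begin{corollary}[Comparison principle]\label{cor:compare}
We have $\int\cB\ed\mu=0$, and $\int\cB\ed\nu\ge0$ for every $\nu\in\cF(\gamma)$ with bounded density. Moreover, for every Borel set $S$ of paths, the function $m(t)=\int_Sr_t^2+r_{1-t}^2\ed\mu$ is $C^1$ on $[0,1/2]$, and
\begin{equation}\label{eq:radial}
\int_S\cB_{[t,1-t]}\ed\mu=-\tfrac12m'(t).
\end{equation}
\end{corollary}

\begin{proof}
By lemma \ref{lem:elliptic}, $\iint P\ed\rho_0\ed t=E$, which is the first claim. The second follows by letting $\epsilon\to0$ in \eqref{eq:mollify}, since $P\in L^1$. Now multiply the paths of $S$ by $\sqrt{1+\epsilon\chi(t)}$, with $\chi\in C_c^\infty(0,1)$, and differentiate at $\epsilon=0$. We obtain $\frac12\frac{\mathrm d^2}{\mathrm dt^2}\int_Sr_t^2\ed\mu=\int_S|\dot z_t|^2-Pr_t^2\ed\mu$ in distributions. The right-hand side belongs to $L^1(0,1)$, and \eqref{eq:radial} follows by integration.
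\end{proof}

\section{A half-space criterion for singular solutions}\label{sec:half}

In this section we prove that \eqref{eq:half} is necessary for singular solutions when $d\le3$. The following number measures by how much it fails.

\begin{definition}
For a coupling $\gamma$, we set
\[
c(\gamma)=\min_{|p|^2+|q|^2=1}\int\big(\langle p,y_0\rangle+\langle q,y_1\rangle\big)_+^2\ed\gamma(y_0,y_1)\in[0,2].
\]
\end{definition}

By compactness, $c(\gamma)=0$ if and only if \eqref{eq:half} holds for some $(p,q)\ne(o,o)$.

\begin{theorem}[Half-space criterion]\label{th:half}
Let $d\le3$. There is a constant $C$, depending only on $M$, such that every minimizer of problem \ref{prob} satisfies
\begin{equation}\label{eq:tail}
\int_{\{r_t\ge\Lambda(r_0+r_1)\}}r_t^2\ed\mu\le C\Lambda^{-c(\gamma)/C}\qquad\text{for all }t\in[0,1],\ \Lambda\ge1 .
\end{equation}
In particular, if $c(\gamma)>0$, no minimizer is singular.
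\end{theorem}

If $c(\gamma_h)>0$, every minimizer can therefore be rescaled so as to satisfy the strong coupling constraint \cite[proposition 4.8]{GNV}. For this normalization, \eqref{eq:tail} bounds the Jacobian $r_t^2$ in $L^{1+\epsilon}(\mu)$ for some $\epsilon>0$, uniformly in $t$.

The proof rests on the next lemma, which is the only place where $d\le3$ is used. It says that, for short times, prescribed points can be joined at almost the cost that one would pay without pressure.

\begin{lemma}\label{lem:connect}
Let $d\le3$. There is a function $\omega:(0,1/2)\to[1,\infty]$, with $\int_0^t\omega\le Ct^{1/4}$, for which the following holds. Let $t\in(0,1/2)$ and $m\in(0,2]$. Let $\Pi$ be a finite measure on $\cone^2$ whose first homogeneous marginal is at most $m\rho_0$, and whose second one is at most $\rho_0$ and has mass at most $m$. Then each pair $(y,p)$ can be joined by a random path on $[0,t]$ in such a way that the resulting density is bounded and
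\begin{equation}\label{eq:connect}
\int\EE\,\cB_{[0,t]}\ed\Pi\le\frac1t\int d_\cone(y,p)^2\ed\Pi+\omega(t)\,m\log\frac4m .
\end{equation}
The same holds on $[1-t,1]$ with time reversed.
\end{lemma}

\begin{proof}
Let $g(t)=\|P_t\|_{L^{3/2}}+\|P_{1-t}\|_{L^{3/2}}$ and $g^*(t)=\sup_{0<u<t/2}\frac1u\int_{t-u}^tg$. Since $d\le3$, we have $W^{1,1}\subset L^{3/2}$. So \eqref{eq:sobolev} and the $L^2$ maximal inequality give $\int_\tau^{2\tau}g^*\le C$ for $\tau\le1/4$. Thus $\omega(t)=C(t^{-3/4}+t^{3/4}g^*(t))$ has the required integrability. Set $\eta=\eta_0t^{1/4}$, and let $V$ be uniform in the unit ball of $\R^k$. The path has three parts.

On $[0,\eta t]$, it is at $\Theta_{uV/t}\,y$ at time $u$. The density is at most $m$. By \eqref{eq:speed} and \eqref{eq:sobolev}, this part contributes at most $Cm(\eta/t+1)$.

On $[\eta t,t-\eta t]$, it is the image under $\Theta_{\eta V}$ of a measurably chosen geodesic from $y$ to $p$, run at constant speed. Its action is at most $(1+C\eta)d_\cone(y,p)^2/t$. Along the geodesic $r^2\le|y|^2+|p|^2$, so the density is at most $Cm\eta^{-3}$. This part contributes at most $\frac1t\int d_\cone^2\ed\Pi+Cm(\eta/t+\eta^{-3})$.

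On the last part, it is at $\Theta_{\delta(u)V}\,p$ at time $t-u$, for $0\le u\le\eta t$, where
\[
\delta(u)=\sqrt{\eta_1^2+vu}-\eta_1,\qquad\eta_1=\eta m^{1/3},\qquad v=\frac{\eta+2\eta_1}t .
\]
Then $\delta(0)=0$, $\delta(\eta t)=\eta$, and $v$ is comparable to $\eta/t$. The density at time $t-u$ has mass at most $Cm$, and it is bounded by $\min(1,Cm\delta^{-3})\le Cm(\delta+\eta_1)^{-3}$. Its $L^3$ norm is therefore at most $Cm/(\eta_1^2+vu)$. By \eqref{eq:speed} and H\"older's inequality, this part contributes at most
\[
Cm\int_0^{\eta t}\frac{v^2+g(t-u)}{\eta_1^2+vu}\ed u\le Cm\Big(v+\frac{g^*(t)}v\Big)\log(1+m^{-1/3}),
\]
where we used that the denominator increases with $u$. The three contributions add up to \eqref{eq:connect}.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:half}]
Suppose first that $M$ is closed, and write $c=c(\gamma)$. After rescaling, $\gamma$ is a measure of mass $2$ on $\{|y_0|^2+|y_1|^2=1\}$. Let $S$ be a Borel set of paths and $m(t)=\int_Sr_t^2+r_{1-t}^2\ed\mu\le2$. We claim that, wherever $m>0$ in $(0,1/2)$,
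\begin{equation}\label{eq:ode}
m'(t)\le\frac{2-c}t\,m(t)+C\omega(t)\,m(t)\log\frac4{m(t)} .
\end{equation}

Fix $t$ and write $m=m(t)$. Let $(z,y)$ be distributed according to $\mu|_S\otimes\frac12\gamma$, and set
\[
\lambda=\big(\langle z_t,y_0\rangle+\langle z_{1-t},y_1\rangle\big)_+ .
\]
Then $\lambda^2\le r_t^2+r_{1-t}^2$, and
\begin{equation}\label{eq:gain}
d_\cone(\lambda y_0,z_t)^2+d_\cone(\lambda y_1,z_{1-t})^2=r_t^2+r_{1-t}^2-\lambda^2,\qquad\int_S\!\int\lambda^2\ed\gamma\ed\mu\ge cm .
\end{equation}
The function $\theta(y)=\frac12\int_S\lambda^2\ed\mu$ is at most $m/2$. So we can use lemma \ref{lem:connect} to go from $\lambda y_0$ to $z_t$ on $[0,t]$, follow $z$ on $[t,1-t]$, and go from $z_{1-t}$ to $\lambda y_1$ on $[1-t,1]$. This defines a flow $\nu_1$ with bounded density, which satisfies \eqref{eq:coupling} with $\theta\gamma$ in place of $\gamma$. By \eqref{eq:radial}, \eqref{eq:connect} and \eqref{eq:gain},
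\[
\int\cB\ed\nu_1\le-\frac{m'(t)}2+\Big(1-\frac c2\Big)\frac mt+2\omega(t)\,m\log\frac4m .
\]
Let $\nu_2$ consist of the paths
\begin{equation}\label{eq:kill}
z_u=(1-2u)y_0\ \text{ for }u\le1/2,\qquad z_u=(2u-1)y_1\ \text{ for }u\ge1/2,
\end{equation}
with $y\sim(m/2-\theta)\gamma$. Its density is at most $m/2$, so $\int\cB\ed\nu_2\le Cm$. The flow $\nu_1+\nu_2+(1-m/2)\mu$ belongs to $\cF(\gamma)$, and corollary \ref{cor:compare} gives \eqref{eq:ode}.

To prove \eqref{eq:tail} at a time $t_0$, we may assume that $\Lambda>2$. Take $S=\{r_{t_0}\ge\Lambda(r_0+r_1)\}$ and $t_1=\min(t_0,1-t_0)$. It suffices to bound $m(t_1)$. We have $m(0)\le\Lambda^{-2}$, and $\sqrt m$ is $\sqrt{2E}$-Lipschitz by \eqref{eq:energy}. Hence $m\le C\Lambda^{-2}$ on $[0,1/\Lambda]$, and we may assume that $t_1>1/\Lambda$ and $m(t_1)>0$.

Let $u=\log(4/m)$ and $w(t)=\exp(C\int_0^t\omega)$, so that $1\le w(t)\le1+Ct^{1/4}$. Inequality \eqref{eq:ode} reads
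\[
(wu)'\ge-\frac{2-c}t\,w .
\]
Integrating backwards from $t_1$ shows that $u$ stays finite, so $m>0$ on $(0,t_1]$. It also gives
\[
w(t_1)u(t_1)\ge u(1/\Lambda)-(2-c)\log\Lambda-C\ge c\log\Lambda-C .
\]
This is \eqref{eq:tail}. Loops belong to $S$ for every $\Lambda$. So if $c>0$, almost every loop vanishes at all rational times and is constant.

For a box, we apply the same argument to the lifted minimizer of section \ref{sec:box}. Each of its paths stays in one copy of the box, so \eqref{eq:gain} holds with $c=2^{-d}c(\gamma)$.
\end{proof}

\subsection{Geometric consequences}
The criterion can be checked directly on $M$ and $h$.

\begin{corollary}\label{cor:regular}
Let $d\le3$. No minimizer is singular in any of the following cases.
\begin{enumerate}
\item The coupling is arbitrary, and for every $x\in M$,
\[
\kappa(x)\coloneqq\int_M\cos d_\pi(x,y)\,|\cos d_\pi(x,y)|\ed\rho_0(y)>0 .
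\]
This holds if $\diam M\le\pi/2$, if $M$ is a round sphere of radius less than $1$, or if $M$ is a box of diameter less than $\pi/\sqrt2$, such as $[0,1]^d$.
\item The coupling is $\gamma_h$, where $h$ preserves volume, and $\diam M<\pi$.
\item The coupling is $\gamma_h$, and every open ball of radius $\pi/3$ meets both $\{|\Jac h|\le1/4\}$ and $\{|\Jac h^{-1}|\le1/4\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that \eqref{eq:half} holds, and let $x_p,x_q$ be base points of $p,q$.

(1) If $U+U'\le0$, then $U|U|+U'|U'|\le0$. Integrating this against $\gamma$ gives $|p|^2\kappa(x_p)+|q|^2\kappa(x_q)\le0$, a contradiction. If $\diam M\le\pi/2$, then clearly $\kappa>0$. For the sphere and the box, let $y'$ be the reflection of $y$ through the center. The sum $\dist(x,y)+\dist(x,y')$ is less than $\pi$, because it equals $\diam M$ on the sphere and is at most $\sqrt2\diam M$ on the box. So the contributions of $y$ and $y'$ to $\kappa(x)$ have a positive sum.

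In the other two cases, by continuity,
\[
|p|\cos d_\pi(a,x_p)+|q|\sqrt{|\Jac h(a)|}\cos d_\pi(h(a),x_q)\le0\quad\text{for all }a\in M .
\]
Replacing $h$ by $h^{-1}$ if necessary, we assume that $|p|\ge|q|$. In case (2), $a=x_p$ gives a contradiction. In case (3), so does a point $a$ with $\dist(a,x_p)<\pi/3$ and $|\Jac h(a)|\le1/4$.
\end{proof}

Any diffeomorphism can be modified in finitely many arbitrarily small balls so as to satisfy (3). Hence the maps without singular geodesics are $C^0$-dense, however large $M$ is. Case (1) shows that, for $d\le3$, nothing is lost by imposing the strong coupling constraint in the numerical scheme of \cite[section 8]{GNV}, which is set on $[0,1]^d$.

In the other direction, the next proposition extends the examples in \cite[theorems 7.3 and 7.11]{GNV}. It also shows that loops are optional in all of them.

\begin{proposition}\label{prop:antipodal}
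In any dimension, suppose that $h$ preserves volume and that $\dist(a,h(a))\ge\pi$ for all $a$. Then $E=\pi^2$, and there are both singular and non-singular minimizers.
\end{proposition}

\begin{proof}
For almost every path, either $r_0=r_1=0$, or $r_0=r_1>0$ and $d_\pi(x_0,x)+d_\pi(x,x_1)\ge\pi$ for all $x$. By \eqref{eq:osc},
\[
\int_0^1|\dot z|^2-\pi^2r^2\ge-2\pi\big(\langle z_0,z_{1/2}\rangle+\langle z_1,z_{1/2}\rangle\big)\ge0 .
\]
Thus $E=\pi^2$, and the singular flow \eqref{eq:GNVflow} is a minimizer. Now, for $\tau\in\{1/4,3/4\}$ and $a\sim\rho_0$, take $r_t=|\sin\pi(t-\tau)|$, with $x_t=a$ for $t<\tau$ and $x_t=h(a)$ for $t>\tau$. The sum of these two flows is admissible, has action $\pi^2$ and contains no loops.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $d\le3$. A round sphere has a diffeomorphism with a singular minimizer if and only if its radius is at least $1$. A flat torus has a volume-preserving diffeomorphism with a singular minimizer if and only if its diameter is at least $\pi$.
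\end{corollary}

\begin{proof}
Combine corollary \ref{cor:regular} with proposition \ref{prop:antipodal}, applied to the antipodal map and to a translation realizing the diameter.
\end{proof}

\section{A diffeomorphism with only singular geodesics}\label{sec:forced}

In this section we show that loops cannot be removed from the theory. The constants $C,c>0$ are now absolute.

\begin{theorem}\label{th:forced}
There are $L_0,c_0>0$ with the following property. Let $L\ge L_0$, and let $M$ be $[0,L]$ or $\R/L\mathbb Z$. There is a smooth increasing diffeomorphism $h$ of $[0,L]$, equal to the identity near the endpoints, such that every minimizer for $\gamma_h$ satisfies
\begin{equation}\label{eq:forced}
\int_{\{r_0=r_1=0\}}r_{1/2}^2\ed\mu\ge c_0 .
\end{equation}
The same holds for $h\times\mathrm{Id}$ on $M\times N$, for any box or closed manifold $N$.
\end{theorem}

An explicit approximate pressure will show that a fixed fraction of $M$ is filled by paths which are close to loops. It controls these paths at times much larger than $1/L$. The true pressure is negligible at times much smaller than $1/\sqrt L$. The two ranges overlap, and this lets us prove that the paths are exactly loops.

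\subsection{Construction of the diffeomorphism}
Let $\beta=2\pi/3$, and let $\alpha\in(0,\pi/2)$ solve $\alpha\tan(\alpha/2)=\beta\cot(\beta/2)$. Set
\[
p_+(t)=\begin{cases}\alpha^2,&t<1/2,\\ \beta^2,&t\ge1/2,\end{cases}\qquad p_-(t)=p_+(1-t),\qquad p_A(t)=\pi^2,\qquad K=\frac\pi\beta\sin\frac\beta2=\frac{3\sqrt3}4>1 .
\]
Let $u_1,u_2$ be the $C^1$ solutions of $\ddot u=-p_+u$ which equal $\cos\alpha t$ and $\sin\alpha t$ on $[0,1/2]$. Let $u_3=0$ on $[0,1/2]$ and $u_3=\sqrt{1-\alpha^2/\beta^2}\,\sin\beta(t-\frac12)$ on $[1/2,1]$. On each half of $[0,1]$ the vector $(u_1,u_2,u_3)$ runs along a great circle of the unit sphere, so
\begin{equation}\label{eq:sphere}
u_1^2+u_2^2+u_3^2=1,\qquad\dot u_1^2+\dot u_2^2+\dot u_3^2=p_+ .
\end{equation}
By the choice of $\alpha$, the function $u_1$ decreases to $u_1(1)=0$. Also $u_2>0$ on $(0,1]$. Let $\vartheta=u_3(1)^2\in(0,1)$ and $k_j=\dot u_j(1)/u_j(1)$ for $j=2,3$. Differentiating \eqref{eq:sphere} at $t=1$ gives
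\begin{equation}\label{eq:balance}
(1-\vartheta)k_2+\vartheta k_3=0,\qquad k_3=\beta\cot(\beta/2)>0 .
\end{equation}

Write $L=\ell+2\ell'$ with $\ell'=K^2\ell/\vartheta$, and divide $[0,L]$ into
\[
B_-=[0,\ell'],\qquad A=[\ell',\ell'+\ell],\qquad B_+=[\ell'+\ell,L].
\]
We obtain $A'$ from $A$ by removing a length $10$ at each end, and $B'_\pm$ from $B_\pm$ by removing a length $5$ at each end.

For a large integer $n$, to be chosen after $L$, we define an increasing piecewise affine homeomorphism $h_n$ of $[0,L]$.
\begin{itemize}
\item It maps $n$ equal consecutive cells of $A$ onto $n$ equal consecutive cells of $[\ell'+\ell,L-1/n]$. Its slope is $K^2$ on the first fraction $1-1/n$ of each cell, which we call the \emph{flat part}. On the remaining \emph{steep part} its slope is constant, and larger than $K^2$.
\item It maps $B_+$ affinely onto $[L-1/n,L]$.
\item On $B_-$ it is determined by the symmetry $h_n(L-h_n(a))=L-a$.
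\end{itemize}
As $n\to\infty$, the image of the flat part fills a fraction $\vartheta$ of each image cell.

We obtain $h$ by mollifying the corners of $h_n$ and making it the identity near $0$ and $L$. We do this so that $h=h_n$ outside a set $D$ with $|D|+|h(D)|\le1/n$. For large $n$,
\begin{equation}\label{eq:expand}
\begin{aligned}
\dist(a,A')<\pi\ &\Longrightarrow\ h'(a)\ge K^2\text{ and }h(a)\in B_+',\\
\dist(h(a),A')<\pi\ &\Longrightarrow\ h'(a)\le K^{-2}\text{ and }a\in B_-'.
\end{aligned}
\end{equation}

For $\mu$-almost every path, $(z_0,z_1)$ is a non-negative multiple of $([a,1],[h(a),\sqrt{h'(a)}])$ for some $a$, which we call its \emph{label}. We only consider such paths, and we write $\varepsilon=(r_0^2+r_1^2)^{1/2}$. Since $K>1$, property \eqref{eq:expand} gives a strict form of \eqref{eq:half}:
\begin{equation}\label{eq:strict}
\langle p,z_0\rangle+\langle p,z_1\rangle\le-c\,\varepsilon\qquad\text{for all }p=[x,1],\ x\in A' .
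\end{equation}

\subsection{An approximate pressure}
Let $\sigma(x)=\min(\dist(x,A'\cup B_-'\cup B_+'),\pi/2)$. Along a path, let $X_A=r\cos\sigma(x)$ when $\dist(x,A')<\pi/2$, and $X_A=0$ otherwise. Define $X_\pm$ in the same way from $B'_\pm$, and let $Y=r\sin\sigma(x)$. At each time at most one of $X_A,X_+,X_-$ is non-zero. Define $P^0(t,x)$ by $P^0r^2=\sum_jp_jX_j^2$, where $j\in\{A,+,-\}$. Then $0\le P^0\le\pi^2$, and
\begin{equation}\label{eq:split}
\cB^0(z)\coloneqq\int_0^1|\dot z|^2-P^0r^2\ \ge\ \sum_j\cI_j(X_j)+\int_0^1\dot Y^2,\qquad\cI_j(X)\coloneqq\int_0^1\dot X^2-p_jX^2 .
\end{equation}
Each $\cI_j$ is non-negative on $H_0^1(0,1)$, and $\cI_\pm$ are coercive there.

\begin{lemma}\label{lem:scalar}
Suppose that $X_+(0)=0$, $X_+(1)=r_1>0$ and $X_A(0)\le r_1/K$. Let $\cI=\cI_A(X_A)+\cI_+(X_+)$. Then:
\begin{enumerate}
\item $\cI\ge k_2r_1^2$;
\item $\cI\ge k_3r_1^2$ if $X_A(0)=r_1/K$;
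\item $\cI\ge k_3r_1^2+c\min(R^2,r_1^2)$ if $R\coloneqq X_A(1/2)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the last zero of $X_+$, so that $X_A=0$ on $[\tau,1]$. Let $k(\tau)=\dot v(1)$, where $\ddot v=-p_+v$, $v(\tau)=0$ and $v(1)=1$. Then
\[
\cI\ge f(\tau)\coloneqq\pi\cot(\pi\tau)X_A(0)^2+k(\tau)r_1^2 ,
\]
where the first term is absent if $\tau=0$. We have $k(0)=k_2$, and $k(\tau)=\beta\cot\beta(1-\tau)$ for $\tau\ge1/2$. The Wronskian of $v$ and $u_1$ gives $k'(\tau)=\dot v(\tau)^2=\dot u_1(1)^2/u_1(\tau)^2$. Hence $k'$ is positive and increasing, with $k'(1/2)=\pi^2/K^2$.

The function $\lambda(s)=\sin\beta s/\sin\pi s$ has a positive derivative on $(0,1)$, because $x\cot x$ decreases on $(0,\pi)$. It follows that $k'(\tau)\ge\pi^2/(K\sin\pi\tau)^2$ for $\tau\ge1/2$. The reverse inequality holds for $\tau\le1/2$, since $k'$ is increasing. Therefore $f\ge f(1/2)=k_3r_1^2$ on $[1/2,1)$, and also on $(0,1/2]$ if $X_A(0)=r_1/K$. In any case $f\ge k_2r_1^2$ on $[0,1/2]$. This proves (1) and (2).

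In case (3), $\tau=\frac12+s$ with $0<s<\frac12$. Splitting $\cI_A$ at $t=1/2$ gives
\[
\cI\ge k_3r_1^2-\frac{2\pi}KRr_1+a_sR^2+b_sr_1^2,\qquad a_s=\pi\cot\pi s,\quad b_s=k(\tau)-k_3=\frac{\beta\sin\beta s}{\sin\frac\beta2\,\sin\beta(\frac12-s)} .
\]
Moreover,
\[
a_sb_s=\frac{\pi^2}{K^2}\,\frac{\lambda(s)}{\lambda(0)}\,\frac{\lambda(\frac12)}{\lambda(\frac12-s)}\ge\frac{\pi^2}{K^2}(1+cs).
\]
By the inequality of arithmetic and geometric means, $\cI-k_3r_1^2\ge\frac{cs}{1+cs}\max(a_sR^2,b_sr_1^2)$. We conclude because $sa_s\ge\pi/4$ for $s\le1/4$, and $sb_s\ge c$ for $s\ge1/4$.
\end{proof}

We now define a $2$-homogeneous lower bound $b(z_0,z_1)$ for $\cB^0$. We set $b(o,o)=0$. Otherwise, the definition depends on the label $a$.
\begin{itemize}
\item If $a\in A'$, then $b=k_3r_1^2$ when $h'(a)=K^2$, and $b=k_2r_1^2$ when $h'(a)>K^2$.
\item If $h(a)\in A'$, we use the same definition with $r_0$ and $1/h'(a)$.
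\item In the other cases where $a$ or $h(a)$ is within distance $1$ of $A$, we set $b=-C_1\varepsilon^2$, where $C_1$ is a large absolute constant.
\item In the remaining cases, $b=0$. Here either $a\in B_+$ and $h(a)\ge L-1$, or $a\le1$ and $h(a)\in B_-$.
\end{itemize}
The \emph{excess} of a path is $\cE(z)=\cB^0(z)-b(z_0,z_1)$.

\begin{lemma}\label{lem:excess}
We have $\cE\ge0$. If $r_{1/2}>0$ and $x_{1/2}\in A'$, then $\cE\ge c\min(r_{1/2}^2,\varepsilon^2)$.
\end{lemma}

\begin{proof}
If $X_A(0)>0$, then \eqref{eq:expand} shows that lemma \ref{lem:scalar} applies and that $X_-$ vanishes at both ends. Both claims follow from \eqref{eq:split}. The case $X_A(1)>0$ is symmetric.

Suppose that $X_A(0)=X_A(1)=0$. Then $\cI_A(X_A)\ge0$ and $\cI_\pm(X_\pm)\ge-C\varepsilon^2$. When $b=0$, the only possibly non-zero boundary value of $X_\pm$ is $X_+(0)$ or $X_-(1)$. In the first case $\cI_+(X_+)\ge X_+(0)^2\cI_+(u_1)=0$, and the second case is symmetric. So $\cE\ge0$. If in addition $x_{1/2}\in A'$, then $X_+$, $X_-$ and $Y$ vanish at $t=1/2$. Using $p_\pm\le\beta^2$ on each half of $[0,1]$, we get $\cE\ge\cB^0\ge\beta\cot(\beta/2)\,\varepsilon^2$.
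\end{proof}

\begin{lemma}\label{lem:small}
If $n$ is large enough in terms of $L$, every minimizer satisfies $\int\cE\ed\mu\le C/L$.
\end{lemma}

\begin{proof}
We have $\int\cE\ed\mu=E-\iint P^0\ed\rho_0\ed t-\int b\ed\gamma_h$. Let $E_0=(\pi^2\ell+2\ell'\int_0^1p_+)/L$. Then $\iint P^0\ge E_0-C/L$. By \eqref{eq:balance}, the first two classes of labels contribute $o(1)$ to $\int b\ed\gamma_h$ as $n\to\infty$. The third class contributes $O(1/L)$. It remains to prove that $\limsup_nE\le E_0$.

Let $\theta=n^{-1/2}$. For $a\in A\cup B_+$, weighted by $\rho_0$, and with $r_1=\sqrt{h_n'(a)}$, we take the following paths.
\begin{itemize}
\item On the flat part: $[a,\cos\pi t]$ until $t=1/2$, then $[h_n(a),r_1u_3(t)/u_3(1)]$.
\item On the steep part: $[a,1-t/\theta]$ until $t=\theta$, then $[h_n(a),r_1u_2(\frac{t-\theta}{1-\theta})/u_2(1)]$.
\item On $B_+$: $[a,u_1(\frac t{1-\theta})]$ until $t=1-\theta$, then $[h_n(a),r_1(1-\frac{1-t}\theta)]$.
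\end{itemize}
We add their images under $(t,x)\mapsto(1-t,L-x)$, which account for the labels in $B_-$. We also add the loops $[a,\sin\pi t]$ for $a\in A$, again weighted by $\rho_0$. Finally, we replace the paths with labels in $D$ by the paths \eqref{eq:kill} with the endpoints prescribed by $h$.

This defines $\nu_n\in\cF(\gamma_h)$ with uniformly bounded density. The segments of duration $\theta$ have total action $O(1/(n\theta))\to0$. By \eqref{eq:sphere}, $\cA(\nu_n)\le E_0+o(1)$, and $\rho_t^{\nu_n}\to1$ weakly-$*$ in $L^\infty(M)$ for each $t\in(0,1)$. Corollary \ref{cor:compare} gives
\[
E\le\cA(\nu_n)+\iint P\,(1-\rho^{\nu_n})\ed\rho_0\ed t .
\]
The pressure depends on $n$, but for fixed $L$ the bounds \eqref{eq:1d} and \eqref{eq:sobolev} do not. Since $W^{1,1}$ embeds compactly in $L^1$, we have $\rho_t^{\nu_n}\to1$ in the dual of $W^{1,1}$. So the part of the last integral over $(\tau,1-\tau)$ tends to zero by \eqref{eq:sobolev} and dominated convergence. The remaining part is $O(\tau)$ by \eqref{eq:1d}, and $\tau$ is arbitrary.
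\end{proof}

\subsection{Paths with small excess are loops}
We fix $n$ as in lemma \ref{lem:small} and return to the true pressure. By \eqref{eq:1d}, we may assume that $P\le CL$ everywhere and $\int_M|P_t|\ed x\le CL$. We follow both ends of a path at once by setting $Z_t=(z_t,z_{1-t})\in\cone^2$. We use the product distance and scalar product on $\cone^2$, so that $|Z_0|=\varepsilon$. Define
\begin{equation}
W_t=\frac{Z_t}t,\qquad F(t)=\int_0^t|\dot Z|^2-\frac{|Z_t|^2}t,\qquad\zeta(t)=(Lt^2)^{2/3},\qquad t_*=L^{-3/4}.
\end{equation}
Differentiating, and using $\int_0^t|\dot Z|^2\ge\dist(Z_0,Z_t)^2/t$, we find
\begin{equation}\label{eq:F}
F'(t)=t^2|\dot W_t|^2,\qquad F(t)\ge-2\langle Z_0,W_t\rangle .
\end{equation}

\begin{lemma}\label{lem:fan}
If $L$ is large, then for $\mu$-almost every path and all $t\in(0,t_*]$,
\begin{equation}\label{eq:almost}
F(t)\le C\sqrt L\,\varepsilon^2+C\,t\,\zeta(t)\,|W_t|^2 .
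\end{equation}
\end{lemma}

\begin{proof}
Let $t\le L^{-1/2}$ and $\eta=(Lt^2)^{1/3}\le1$. With $V$ uniform in $[-1,1]$, join the apex to a point $[x,r]$ by
\[
u\in[0,t]\longmapsto\big[x+\eta V(1-u/t)^{2/3},\ ru/t\big],
\]
folded back into $M$ in the case of the interval. The expected action is at most $(1+C\eta^2)r^2/t$. The expected value of $|P|$ along the path at time $u$ is at most $CL\eta^{-1}(1-u/t)^{-2/3}$. Hence
\[
\EE\,\cB_{[0,t]}\le\Big(1+C\eta^2+\frac{CLt^2}\eta\Big)\frac{r^2}t\le(1+C\zeta(t))\frac{r^2}t .
\]
The same bound holds on any time interval of length $t$, and for the reversed path. If the points $[x,r]$ have a bounded homogeneous marginal, these paths have a bounded density.

We apply corollary \ref{cor:compare} twice, for an arbitrary Borel set $S$ of paths. First, replace each path of $S$ by one that goes in this way from $z_0$ to the apex in time $L^{-1/2}$, waits there, and reaches $z_1$ likewise. Second, add to $\mu$ the loops that go from the apex to $z_t$, follow $z\in S$ on $[t,1-t]$, and return to the apex. Since $S$ is arbitrary, for $\mu$-almost every path,
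\[
\cB(z)\le C\sqrt L\,\varepsilon^2,\qquad\cB_{[t,1-t]}(z)\ge-(1+C\zeta(t))\frac{|Z_t|^2}t .
\]
The second inequality holds for all rational $t\le t_*$, and hence for all $t\le t_*$ by continuity. On the other hand, $P\le CL$ gives
\[
\cB(z)-\cB_{[t,1-t]}(z)\ge\int_0^t|\dot Z|^2-CL|Z|^2\ge\int_0^t|\dot Z|^2-CLt^2\Big(\frac{|Z_t|^2}t+\int_0^t|\dot Z|^2\Big).
\]
Since $Lt^2\le\zeta(t)\le L^{-1/3}$, these three inequalities imply \eqref{eq:almost}.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:forced}]
Let $\delta=L^{-7/8}$, and let $G$ be the set of paths with $r_{1/2}>0$, $x_{1/2}\in A'$ and $\cE\le\delta r_{1/2}^2$. By lemma \ref{lem:small} and Markov's inequality,
\[
\int_Gr_{1/2}^2\ed\mu\ge\rho_0(A')-CL^{-1/8}\ge c_0
\]
for large $L$. It is therefore enough to show that every path in $G$ satisfying \eqref{eq:almost} is a loop. By homogeneity we may assume that $z_{1/2}=p=[x,1]$. Suppose that $\varepsilon>0$.

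We first control the path at time $t_*$. Lemma \ref{lem:excess} gives $\varepsilon^2\le C\delta$. Since $P^0\le\pi^2$,
\[
J\coloneqq\int_0^1|\dot z|^2-\pi^2r^2\le\cE+b\le C\delta .
\]
By \eqref{eq:osc} on the two halves of $[0,1]$, and by \eqref{eq:strict}, $J\ge c\varepsilon$. Thus $\varepsilon\le C\delta$. Now apply \eqref{eq:osc} on $[0,t_*]$, $[t_*,1/2]$ and $[1/2,1]$. With $\tilde p=z_{t_*}/\sin\pi t_*$, we get
\[
J\ge\pi\tan(\pi t_*)\,d_\cone(\tilde p,p)^2-2\pi r_0|\tilde p|-2\pi r_1 .
\]
As $\delta/t_*=L^{-1/8}$, it follows that $d_\cone(\tilde p,p)\le CL^{-1/16}$. The same holds at time $1-t_*$. So, with $W^*=(\pi p,\pi p)$,
\begin{equation}\label{eq:start}
\dist(W_{t_*},W^*)\le CL^{-1/16}.
\end{equation}

We now follow the path from $t_*$ down to $0$. By \eqref{eq:strict}, there is a closed ball $U$ centered at $W^*$, whose radius is an absolute constant, on which $\langle Z_0,\cdot\rangle\le-c\varepsilon$. If $W_t\in U$, then $F(t)\ge2c\varepsilon$ by \eqref{eq:F}. Since $\sqrt L\,\varepsilon\le CL^{-3/8}$, the first term on the right of \eqref{eq:almost} can then be absorbed, and
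\[
0\le F(t)\le C\,t\,\zeta(t).
\]
Suppose that $W$ stays in $U$ on $[t_0,t_*]$. For $\max(t_0,t/2)\le s\le t\le t_*$, equation \eqref{eq:F} and the Cauchy-Schwarz inequality give
\[
\dist(W_s,W_t)^2\le\frac{F(t)-F(s)}t\le C\zeta(t).
\]
Summing over dyadic intervals, we get $\dist(W_{t_0},W_{t_*})\le C\zeta(t_*)^{1/2}=CL^{-1/6}$. Together with \eqref{eq:start}, this shows that for large $L$ the curve $W$ never reaches the boundary of $U$. Hence $W_t$ stays bounded as $t\to0$. This is impossible, since $t|W_t|\to\varepsilon>0$. We have proved \eqref{eq:forced}.

Finally, consider $h\times\mathrm{Id}$ on $M\times N$. Forgetting the $N$ coordinate preserves $r$ and admissibility, and does not increase the action. Conversely, an admissible flow on $M$ lifts to one with the same action, by adding a constant, uniformly distributed $N$ coordinate. So minimizers project to minimizers, and they satisfy \eqref{eq:forced}.
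\end{proof}

\begin{corollary}\label{cor:strong}
For the diffeomorphisms of theorem \ref{th:forced}, the infimum of $\cA$ over admissible flows satisfying the strong coupling constraint is not attained.
\end{corollary}

\begin{proof}
Such flows contain no loops, so it suffices to show that the infimum equals $E$. Let $\mu$ be a minimizer, rescaled so that its restriction $\mu^0$ to loops is a probability measure. For small $\theta$, set $a(t)=\theta\,(1-\min(t,1-t)/\theta)_+$.

Run each path of $\mu-\mu^0$ on $[\theta,1-\theta]$, extend it by constants, and multiply it by $\sqrt{1-a(t)^2}$. Add the paths which equal $a(t)y_0$ on $[0,\theta]$, run through a loop $z$ on $[\theta,1-\theta]$, and equal $a(t)y_1$ on $[1-\theta,1]$, with $(y,z)\sim\gamma_h\otimes\mu^0$. This flow is admissible and has action $E+O(\theta)$. It contains no loops, so it can be rescaled to satisfy the strong coupling constraint \cite[proposition 4.8]{GNV}.
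\end{proof}

\section{Outlook}\label{sec:outlook}

Some questions on singular solutions remain open.
\begin{itemize}
\item \emph{Higher dimensions.} For $d\ge4$, the Sobolev embedding no longer gives $P_t\in L^{d/2}$, and the logarithm in lemma \ref{lem:connect} becomes a power. The resulting differential inequality does not exclude loops that leave the apex with zero speed.
\item \emph{Sufficient conditions.} Condition \eqref{eq:half} does not characterize the couplings with singular minimizers. For example, it holds for $h=\mathrm{Id}$ whenever $\diam M\ge\pi$. Apart from round spheres, we also do not know whether $\min\kappa<0$ implies that some diffeomorphism of $M$ has a singular minimizer.
\item \emph{The critical length.} On circles of length less than $2\pi$ no minimizer is singular, while on circles of length at least $L_0$ loops can be unavoidable. We do not know whether they can be unavoidable for every length greater than $2\pi$.
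\end{itemize}

\appendix

\section{Proof of lemma \ref{lem:dual}}

\begin{proof}
Let $Q=Q_\epsilon=\frac{1-\epsilon}{1+C\epsilon}K_\epsilon^*P$, with $C$ as in \eqref{eq:mollify}. This function is smooth and tends to $P$ in distributions. For every $\nu\in\cF(\gamma)$,
\begin{equation}\label{eq:Q}
\langle Q,\rho^\nu-1\rangle\le(1-\epsilon)\cA(\nu)-E+C\epsilon .
\end{equation}
Adding to $\nu$ an arbitrarily large multiple of a single loop, we see that $\int_0^1Qr^2\le(1-\epsilon)\cA(z)$ for every loop $z$.

Let $z$ be a path on $[0,t]$, and let $\bar r=\max(r_0,r_t)$. Apply the last inequality to $[x,(r-\bar r)_+]$, extended by the apex. Since $0\le r^2-(r-\bar r)_+^2\le2\bar rr$ and $r\le\bar r+\|\dot z\|_{L^2}$, we obtain
\begin{equation}\label{eq:coercive}
\cB^Q_{[0,t]}(z)\coloneqq\int_0^t|\dot z|^2-Qr^2\ge\frac\epsilon2\int_0^t|\dot z|^2-C_\epsilon\bar r^2 .
\end{equation}
By the Ascoli-Arzel\`a theorem, the minimum
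\[
\phi(y;t,p)=\min\{\cB^Q_{[0,t]}(z)\,;\ z_0=y,\ z_t=p\}
\]
is attained, and it is lower semicontinuous in all variables.

Fix $y$, and let $(t,p)$ vary in a compact subset of $(0,1)\times(\cone\setminus\{o\})$. By \eqref{eq:coercive}, minimizing paths stay in a coordinate chart around $p$ during a final time interval of fixed length. Reparametrize this last piece affinely, and add to it an affine function of time. This gives competitors for all nearby $(t',p')$, whose cost is a $C^2$ function of $(t',p')$ with uniform bounds. Hence $\phi(y;\cdot,\cdot)$ is locally semiconcave, and in particular locally Lipschitz; see \cite{CS}.

Its superdifferential is non-empty and compact at each point, and its graph is a Borel set, jointly in all variables. We let $(\partial_t\phi,\nabla\phi)$ be a Borel selection. Whenever a curve and the restriction of $\phi$ to it are both differentiable, every supergradient gives the derivative of the restriction. This proves (1). Prolonging minimizing paths by short smooth arcs that arrive at $p$ with velocity $v$, we find $\partial_t\phi+\nabla\phi\cdot v\le|v|^2-\Psi$. The choice $v=\frac12\nabla\phi$ gives (2).

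The function $b_Q(y,p)=\phi(y;1,p)$ is Borel, $2$-homogeneous and bounded in absolute value by $C_\epsilon(|y|^2+|p|^2)$. A measurable choice of minimizing paths defines a flow in $\cF(\gamma)$, which has finite action by \eqref{eq:coercive}. For this flow, \eqref{eq:Q} gives $\int b_Q\ed\gamma\ge E-\langle Q,1\rangle-C\epsilon$. Therefore, for every admissible $\nu$,
\[
\int\cB^Q_{[0,1]}(z)-b_Q(z_0,z_1)\ed\nu\le\cA(\nu)-E+C\epsilon .
\]
For each path, the function $t\mapsto\cB^Q_{[0,t]}(z)-\phi(z_0;t,z_t)$ is non-negative and non-decreasing on $(0,1]$. Almost everywhere on $\{r_t>0\}$ its derivative is $|\dot z_t-\frac12\nabla\phi|^2+H$. The integral of this derivative is at most the value of the function at $t=1$, which proves (3).
\end{proof}

\end{document}
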